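\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\leray}{\mathcal L}
\newcommand{\Rem}{\mathcal R}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\begin{document}

\title[The second term in the variance of the Leray measure]
{The second term in the variance of the Leray measure for random
eigenfunctions on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

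\begin{abstract}
We study the Leray measure of the nodal set of a Gaussian random
eigenfunction on the $d$-dimensional torus, with eigenvalue $4\pi^2E$
of multiplicity $\N\to\infty$. Oravecz, Rudnick and Wigman showed that
its variance is asymptotic to $1/4\pi\N$ for $d=2$ and $d\geq5$.

Our main result determines the next term in every dimension. For
$d\geq4$ it involves a new arithmetic quantity $C_d(E)E^{-d/2}$, which
is also the asymptotic variance for eigenfunctions of unit norm. The
main step is an asymptotic formula for the number of solutions of
$\lambda_1+\lambda_2=\lambda_3+\lambda_4$ in lattice points on a
sphere, valid in dimension five and in the critical dimension four.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\T^d=\R^d/\Z^d$, $d\geq2$, and write $e(t)=e^{2\pi it}$. The
Laplace eigenspace with eigenvalue $4\pi^2E$ has frequency set and
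dimension
$$\Lambda=\{\lambda\in\Z^d:|\lambda|^2=E\},\qquad \N=\#\Lambda .$$
A random eigenfunction is a sum
$$f(x)=\frac1{\sqrt\N}\sum_{\lambda\in\Lambda}
\zeta_\lambda\, e(\langle\lambda,x\rangle),$$
where $\zeta_{-\lambda}=\overline{\zeta_\lambda}$ and the coefficients
are otherwise independent standard complex Gaussians. Its two-point
function is
$$u(x)=\E\big(f(x+y)f(y)\big)
=\frac1\N\sum_{\lambda\in\Lambda}e(\langle\lambda,x\rangle).$$

\emph{When $d=3,4$ we always assume $4\nmid E$.} Nothing is lost by
this, see \S\ref{sec:conventions}.

\subsection{Leray measure}
The Leray measure of the nodal set of $f$ is
$$\leray(f)=\lim_{\epsilon\to0}\frac1{2\epsilon}
\meas\{x\in\T^d:|f(x)|<\epsilon\}.$$
Oravecz, Rudnick and Wigman \cite[Theorems 4.1 and 5.1]{ORW} proved
that for $\N>3^d$,
\begin{equation}\label{eq:ORW}
\E(\leray)=\frac1{\sqrt{2\pi}},\qquad
\E(\leray^2)=\frac1{2\pi}\int_{\T^d}\frac{dx}{\sqrt{1-u(x)^2}} .
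\end{equation}
Their main theorem is that $\var(\leray)\sim1/4\pi\N$ for $d=2$ and
$d\geq5$, and they conjectured the same for $d=3,4$.

This leading term comes entirely from the fluctuations of the norm
$\|f\|_2$ (see \S\ref{sec:unit}). To detect the fluctuations in the
shape of $f$ one has to go further in the expansion.

\subsection{Results}
Let $d\geq4$. For $y\in\R^d$ let $u_\infty(y)$ be the mean of
$e(\langle\xi,y\rangle)$ over $\xi\in S^{d-1}$. For $r\in(\Q/\Z)^d$
let $g(r)$ be the limit, along $Q=1!,2!,3!,\dots$, of the mean of
$e(\langle\lambda,r\rangle)$ over the solutions of
$|\lambda|^2\equiv E \bmod Q$. Set
$$\Phi(t)=\frac1{\sqrt{1-t^2}}-1-\frac{t^2}2,\qquad
C_d(E)=\frac1{2\pi}\sum_{r\in(\Q/\Z)^d}\int_{\R^d}
\Phi\big(g(r)u_\infty(y)\big)\,dy .$$
We also put $C_2(E)=C_3(E)=0$.

\begin{theorem}\label{thm:var}
Let $d\geq2$. As $\N\to\infty$,
$$\var(\leray)=\frac1{4\pi\N}+\frac9{16\pi\N^2}
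+\frac{C_d(E)}{E^{d/2}}+O(\Rem_d),$$
where, for some $\delta=\delta(d)>0$,
$$\Rem_2=\N^{-5/2},\quad \Rem_3=\N^{-9/4+\epsilon},\quad
\Rem_4=\frac1{\N^2(\log\N)^{1/4}},\quad
\Rem_d=E^{-d/2-\delta}\ \ (d\geq5).$$
Moreover $C_4(E)\asymp\prod_{p\mid E}(1+1/p)$, and $C_d(E)\asymp1$ for
$d\geq5$.
\end{theorem}

In every dimension this is an asymptotic formula for
$\var(\leray)-1/4\pi\N$. The universal term $9/16\pi\N^2$ dominates for
$d\leq3$, and the arithmetic term dominates for $d\geq5$. For $d=4$
both exceed the remainder. Their sum is then of order
$\N^{-2}\prod_{p\mid E}(1+1/p)^3$, which is not $O(\N^{-2})$ in general.

The two universal terms disappear when $f$ is normalized:

\begin{corollary}\label{cor:unit}
Let $d\geq4$. As $\N\to\infty$,
$$\var\Big(\leray\big(f/\|f\|_2\big)\Big)\sim\frac{C_d(E)}{E^{d/2}} .$$
\end{corollary}

The arithmetic behind Theorem~\ref{thm:var} concerns $\N^4\int u^4$,
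the number of solutions of $\lambda_1+\lambda_2=\lambda_3+\lambda_4$ in
$\Lambda$. For even $k\geq4$ put
$$I_k=\sum_{r\in(\Q/\Z)^d}g(r)^k\int_{\R^d}u_\infty(y)^k\,dy .$$

\begin{theorem}\label{thm:four}
Let $d\geq4$. As $\N\to\infty$,
$$\int_{\T^d}u(x)^4dx=\frac3{\N^2}+\frac{I_4}{E^{d/2}}+O(\Rem_d).$$
\end{theorem}

\subsection{Related work}
It is shown in \cite{ORW} that $\var(\leray)-1/4\pi\N\ll\int u^4$, and
that this is $O(\N^{-2})$ for $d=2$ and
$O(E^{(d-3)/2+\epsilon}\N^{-2})$ for $d\geq3$. Peccati and Rossi
\cite{PR} added a quantitative central limit theorem for $d=2$.

Better bounds for the moments of $u$ have appeared since. For $d=2$,
Bombieri and Bourgain \cite{BB} proved $\int u^6\ll\N^{-5/2}$. A recent
preprint of Xie and Zhang \cite{XZ} gives $\N^{-3}$, which may be used
in place of $\Rem_2$. For $d=3$, Benatar and Maffucci \cite{BM} proved
\begin{equation}\label{eq:BM}
\int u^4=\frac3{\N^2}+O(\N^{-9/4+\epsilon}),\qquad
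\int u^6\ll\N^{-7/3+\epsilon}.
\end{equation}
Bourgain and Demeter \cite[Theorem 2.7]{BD2} proved a restriction
estimate which gives
\begin{equation}\label{eq:BD}
\int|u|^p\ll E^{-d/2+\epsilon}\qquad
\Big(d\geq4,\ p\geq\frac{2(d-1)}{d-3}\Big),
\end{equation}
and in \cite{BD1} they used Siegel's mass formula to get the same bound
for $d=p=4$. See Pezzi \cite{Pezzi} for the removal of $\epsilon$ when
$p$ is large.

These results already imply the conjecture of \cite{ORW} for $d=3,4$,
and they give the remainder $O(E^{-d/2+\epsilon})$ for $d\geq4$. The
cases $d=2,3$ of Theorem~\ref{thm:var} also follow quickly from them
and are included for completeness. Our contribution is the asymptotic
formula for $d\geq4$. For $d\geq6$ it comes from combining
\eqref{eq:BD} with the circle method. The real difficulty lies in
$d=4,5$, where to our knowledge the fourth moment was known only up to
a factor $E^\epsilon$.

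The lack of precise information on these moments for $d\geq4$ is noted
by Cherubini and Laaksonen \cite{CL} in their work on nodal volume.
Cancellations caused by normalizing a random wave are studied by Gass,
Marinucci, Peccati, Pistolato and Stecconi \cite{GMPPS}.

\subsection{About the proof of Theorem~\ref{thm:var}}
Near a rational point $r$ we have
$u(r+y/\sqrt E)\approx g(r)u_\infty(y)$, by a formula of Magyar
\cite{Magyar}. These peaks account for all even moments of $u$ from the
sixth on, and for the fourth if $d\geq6$. It remains to treat the
fourth moment for $d=4,5$.

As in \cite{BD1}, we use Siegel's formula. For $d=4$ it leads to a sum
of the shape
$$\sum_{a_1+a_2+a_3=2E}\ \sum_{m_i\mid a_i}
\leg{-a_2a_3}{m_1}\leg{-a_1a_3}{m_2}\leg{-a_1a_2}{m_3}.$$
Such sums occur in counting soluble conics \cite{FI2}, but there the
$a_i$ are independent. The main term comes from small $m_i$ and, by
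Hilbert reciprocity, from their complementary divisors. The same
symmetry lets us find a bilinear structure in the other terms, unless
all three $m_i$ are close to $\sqrt{a_i}$. In that central range we
save a power of $\log E$ from the signs of the small prime factors, in
the spirit of Hooley \cite{Hooley}. The exponent $1/4$ in $\Rem_4$
comes from the inequality $3(\frac32-\sqrt2)>\frac14$.

\section{The basic setup}

\subsection{Conventions}\label{sec:conventions}
Suppose $4\mid E$. If $d=3$ then $\Lambda_E=2\Lambda_{E/4}$. If $d=4$
then, by Jacobi's formula for $\N$, the set $\Lambda_E$ is the image of
$\Lambda_{E/2}$ under
$x\mapsto(x_1+x_2,x_1-x_2,x_3+x_4,x_3-x_4)$. In both cases the two
ensembles differ by a measure preserving endomorphism of $\T^d$. This
justifies the assumption $4\nmid E$.

Implied constants may depend on $d$ and $\epsilon$, and $E$ is large.
The letters $c,C,\delta$ denote positive constants which may change
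from line to line. The divisor function is $\tau$.

For $d\geq4$ let $\sigma_p$ and
$\sigma_\infty=\pi^{d/2}E^{d/2-1}/\Gamma(d/2)$ be the local densities
of the equation $|\lambda|^2=E$. We use the classical facts
\cite[Chapter 11]{Iwaniec} that $\sigma_p\gg1$, $\prod_p\sigma_p\gg1$
and $\N\gg\sigma_\infty$, and that $\N=\sigma_\infty\prod_p\sigma_p$
for $d=4,5$. For $d=4$ one has $\N\asymp E\prod_{p\mid E}(1+1/p)$.

\subsection{The approximation formula}
Let $d\geq4$. With $c_q$ the Ramanujan sum, put
$$K(q,l)=q^{-d}\sum_{s\in(\Z/q)^d}c_q(|s|^2-E)\,
e(\langle s,l\rangle/q).$$
Magyar \cite[Lemma 1]{Magyar} (see also \cite[\S2]{Hughes}) proved
that, uniformly in $x$,
\begin{multline}\label{eq:Magyar}
\frac{\N}{\sigma_\infty}u(x)=\sum_{q\leq\sqrt E}\ \sum_{l\in\Z^d}
K(q,l)\,\Psi(qx-l)\,u_\infty\big(\sqrt E(x-l/q)\big)\\
+O(E^{-(d-3)/4+\epsilon}).
\end{multline}
Here $\Psi$ is a fixed smooth function supported in
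$[-\frac14,\frac14]^d$ and equal to $1$ on $[-\frac18,\frac18]^d$. We
have $u_\infty(y)\ll(1+|y|)^{-(d-1)/2}$. For $q=2^\nu q_1$ with $q_1$
odd, the Gauss and Weil bounds (loc.\ cit.) are
\begin{equation}\label{eq:Weil}
K(q,l)\ll q^{1-d/2},\qquad
K(q,l)\ll q^{-(d-1)/2+\epsilon}(q_1,E)^{1/2}2^{\nu/2}.
\end{equation}
The second bound implies
\begin{equation}\label{eq:Ktail}
\sum_{q\geq R}\max_l|K(q,l)|\ll E^\epsilon R^{-1/3}\qquad(R\geq1).
\end{equation}
Let $\ord r$ be the order of $r$ in $(\Q/\Z)^d$. Since
$\sum_{q\mid Q}c_q(n)$ equals $Q$ if $Q\mid n$ and vanishes otherwise,
\begin{equation}\label{eq:g}
g(r)\prod_p\sigma_p=\sum_{q:\ \ord r\mid q}K(q,qr).
\end{equation}
In the same way $\sigma_pg(r)=\sum_{j\geq k}K(p^j,p^jr)$ if
$\ord r=p^k$. Also $g(r+r')=g(r)g(r')$ when the orders of $r,r'$ are
coprime.

\subsection{The size of $C_d(E)$}

\begin{lemma}\label{lem:C}
Let $d\geq4$. Then $\sum_r(\ord r)^{1/2}g(r)^4\ll E^\epsilon$, and
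$C_d(E)$ has the order of magnitude stated in Theorem~\ref{thm:var}.
\end{lemma}

\begin{proof}
The proportion of $s$ with $|s|^2\equiv E\bmod p^j$ is
$p^{-j}\sum_{i\leq j}K(p^i,0)\ll p^{-j}$. Hence Parseval's identity
gives $\sum_{l\bmod p^j}|K(p^j,l)|^2\ll p^j$. By \eqref{eq:Weil} and
Minkowski's inequality,
$$\sum_{\ord r=p^k}g(r)^4\ll
\begin{cases}p^{k(3-d)}&\text{for all }p,\\
p^{k(2-d+\epsilon)}&\text{if }p\nmid2E.\end{cases}$$
By multiplicativity this proves the first claim. As $g(0)=1$, it also
gives $\sum_rg(r)^4\asymp1$ for $d\geq5$.

If $d=4$ and $p\mid E$ is odd, evaluating the Gauss sums gives
$K(p,l)=p^{-2}c_p(|l|^2)$. So for $l\not\equiv0\bmod p$, the value
$g(l/p)$ is $p^{-1}+O(p^{-2})$ for the $p^3+O(p^2)$ isotropic vectors
$l$, and $O(p^{-2})$ for the others. The Euler factor of
$\sum_rg(r)^4$ at $p$ is therefore $1+p^{-1}+O(p^{-2})$, and
$\sum_rg(r)^4\asymp\prod_{p\mid E}(1+1/p)$.

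Finally $\Phi(t)=\sum_{k\geq2}b_kt^{2k}$ with
$b_k=4^{-k}\binom{2k}k$, so that
$$\tfrac38g^4u_\infty^4\leq\Phi(gu_\infty)\leq g^4\Phi(u_\infty).$$
The function $\Phi(u_\infty(y))$ is integrable, being $O(1/|y|)$ near
$0$ and $O(|y|^{2-2d})$ at infinity. Thus $C_d(E)\asymp\sum_rg(r)^4$.
\end{proof}

\section{The asymptotics of the variance}

In this section we assume Theorem~\ref{thm:four} for $d=4,5$ and deduce
all the other results. Those two cases are proved, independently of
this section, in \S\S\ref{sec:formula}--\ref{sec:dim4}.

By \eqref{eq:ORW} and $\int u^2=1/\N$,
\begin{equation}\label{eq:series}
\var(\leray)=\frac1{4\pi\N}+\frac1{2\pi}\sum_{k\geq2}b_k\int u^{2k},
\qquad b_2=\frac38,\quad b_k\ll k^{-1/2}.
\end{equation}

\subsection{The contribution of high moments}
In \cite[Lemma 6.5 and \S6.5]{ORW} a union $B$ of non-overlapping cubes
of side $\asymp E^{-1/2}$ is constructed with the following properties.
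Outside $B$ we have $|u|\leq1-1/16d$. On $B$ we have $|u|\geq1/16$.
Each cube contains a point $x_0$ with $|u(x)|\leq1-cE|x-x_0|^2$
throughout the cube.

For $l=2,3$, the number of cubes is therefore
$\ll E^{d/2}\int u^{2l}$, and each contributes $O((kE)^{-d/2})$ to
$\int u^{2k}$. Hence (compare \cite{PR})
\begin{equation}\label{eq:high}
\int u^{2k}\ll k^{-d/2}\int u^{2l}\qquad(k\geq l).
\end{equation}

\subsection{The contribution of the rational points}

\begin{proposition}\label{prop:moments}
Let $d\geq6$ and $k\geq2$, or $d\in\{4,5\}$ and $k\geq3$. Then,
uniformly in $k$,
$$E^{d/2}\int u^{2k}=I_{2k}+O(kE^{-\delta}).$$
\end{proposition}

\begin{proof}
Let $R=E^{1/(100d)}$, and let $\mathfrak M$ be the union of the
disjoint balls $|x-r|\leq R/\sqrt E$ with $\ord r\leq R$.

If $x\notin\mathfrak M$, the terms $q\leq R$ of \eqref{eq:Magyar} have
$u_\infty\ll R^{-3/2}$. So \eqref{eq:Ktail} gives
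$u(x)\ll E^\epsilon R^{-1/3}$. Now $\int|u|^p\ll E^{-d/2+\epsilon}$
holds with $p=10/3$ for $d\geq6$ by \eqref{eq:BD}, and with $p=4$ for
$d=4,5$ by Theorem~\ref{thm:four} and Lemma~\ref{lem:C}. As
$2k\geq p+2/3$ and $|u|\leq1$, the complement of $\mathfrak M$
contributes $O(E^{-d/2-\delta})$ to $\int u^{2k}$.

Next let $x=r+y/\sqrt E$ with $\ord r\leq R$ and $|y|\leq R$. Truncate
\eqref{eq:Magyar} at $q\leq E^{1/8}$, using \eqref{eq:Ktail}. The terms
with $l/q\neq r$ have $|x-l/q|\geq E^{-1/4}$ and contribute
$O(E^{-3/8+\epsilon})$. Those with $l/q=r$ have $\Psi=1$. By
\eqref{eq:g},
$$\frac\N{\sigma_\infty}u(x)
=g(r)u_\infty(y)\prod_p\sigma_p+O(E^{-1/25}).$$
Dividing by the case $x=0$ gives $u(x)=g(r)u_\infty(y)+O(E^{-1/25})$.
Hence
$$E^{d/2}\int_{\mathfrak M}u^{2k}=\sum_{\ord r\leq R}g(r)^{2k}
\int_{|y|\leq R}u_\infty^{2k}+O(kR^{2d+1}E^{-1/25}).$$
By Lemma~\ref{lem:C} and the decay of $u_\infty$, completing the sum
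and the integral costs $O(E^\epsilon R^{-1/2})$.
\end{proof}

Since $\N^{-2}\ll E^{-d/2-1/2}$ for $d\geq5$, the case $k=2$ proves
Theorem~\ref{thm:four} for $d\geq6$.

\subsection{Proof of Theorem~\ref{thm:var}}
For $d=2,3$, \eqref{eq:series} and \eqref{eq:high} give
$$\var(\leray)=\frac1{4\pi\N}+\frac3{16\pi}\int u^4
+O\Big(\int u^6\Big).$$
For $d=3$ we apply \eqref{eq:BM}. For $d=2$ we apply \cite{BB} and the
identity $\int u^4=3\N^{-2}-3\N^{-3}$, which holds because two circles
meet in at most two points.

For $d\geq4$ we use Theorem~\ref{thm:four} for the term $k=2$ of
\eqref{eq:series}. For $k\geq3$, both $E^{d/2}\int u^{2k}$ and $I_{2k}$
are $O(k^{-2}E^\epsilon)$. This follows from \eqref{eq:high},
Lemma~\ref{lem:C} and $\int u_\infty^{2k}\ll k^{-d/2}$. So
Proposition~\ref{prop:moments} gives
$$\sum_{k\geq3}b_k\Big|E^{d/2}\int u^{2k}-I_{2k}\Big|\ll
\sum_{k\geq3}\min(kE^{-\delta},k^{-2}E^\epsilon)\ll E^{-\delta/4}.$$
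Since $\sum_{k\geq2}b_kI_{2k}=2\pi C_d(E)$, the theorem follows. \qed

\subsection{Proof of Corollary~\ref{cor:unit}}\label{sec:unit}
Put $f_1=f/\|f\|_2$. Then $\leray(f)=\leray(f_1)/\|f\|_2$, and
$\N\|f\|_2^2$ is a $\chi^2$ variable with $\N$ degrees of freedom,
independent of $f_1$. Its negative moments and \eqref{eq:ORW} give
$$\var(\leray(f_1))=\Big(1-\frac2\N\Big)\bigg(\E(\leray(f)^2)
-\frac1{2\pi}\,
\frac{\Gamma(\frac\N2)\Gamma(\frac\N2-1)}{\Gamma(\frac{\N-1}2)^2}\bigg).$$
By Gauss's formula the quotient of Gamma functions is
$${}_2F_1\big(\tfrac12,\tfrac12;\tfrac\N2;1\big)
=1+\frac1{2\N}+\frac9{8\N^2}+O(\N^{-3}).$$
This cancels both universal terms of Theorem~\ref{thm:var}. The errors
$\N^{-3}$ and $\Rem_d$ are $o(E^{-d/2})$, while $C_d(E)\gg1$. \qed

\section{A formula for the fourth moment}\label{sec:formula}

From now on $d=4$ or $d=5$.

\subsection{Siegel's formula}
The integer $\N^4\int u^4$ counts the triples
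$\lambda_1,\lambda_2,\lambda_3\in\Lambda$ whose sum lies in $\Lambda$.
For $\{i,j,k\}=\{1,2,3\}$ put
$$a_i=\tfrac12|\lambda_j+\lambda_k|^2
=E+\langle\lambda_j,\lambda_k\rangle,\qquad A=a_1a_2a_3 .$$
The condition on the sum is $a_1+a_2+a_3=2E$. Exactly $3\N^2-3\N$
triples have $A=0$. For the others, $a$ lies in
$$\Delta=\{a\in\Z_{>0}^3:a_1+a_2+a_3=2E\}.$$
The Gram matrix $T_a$ of the triple is determined by $a$. Passing to
the three vectors $\lambda_j+\lambda_k$ is a substitution of
determinant $2$, and it takes $T_a$ to
$\operatorname{diag}(2a_1,2a_2,2a_3)$. In particular $\det T_a=2A$.

For a place $v$ of $\Q$ let $\alpha_v(a)$ be the local density of
representations of $T_a$ by the sum of $d$ squares. It is the
Gelfand--Leray volume of the set of $d\times3$ matrices $X$, over $\R$
or $\Z_p$, with $X^tX=T_a$. Thus $\alpha_\infty$ is a constant multiple
of $A^{(d-4)/2}$, and
$$\alpha_p(a)=\lim_{j\to\infty}p^{j(6-3d)}
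\#\{X\bmod p^j:X^tX\equiv T_a \bmod p^j\}.$$
The lattice $\Z^d$ is alone in its genus, so Siegel's theorem
\cite{Siegel} gives
\begin{equation}\label{eq:Siegel}
\N^4\int u^4=3\N^2-3\N+\varepsilon_d\sum_{a\in\Delta}
\alpha_\infty(a)\prod_p\alpha_p(a),
\end{equation}
where $\varepsilon_4=\frac12$, $\varepsilon_5=1$, and the primes are
taken in increasing order.

Let $\Omega_p$ be the plane $a_1+a_2+a_3=2E$ in $\Z_p^3$, and
$\Omega_\infty$ the corresponding triangle in $\R_{>0}^3$. Both carry
the measure $da_1da_2$. Then $\Omega=\prod_p\Omega_p$ is a probability
space.

\begin{lemma}\label{lem:Plancherel}
We have $\prod_v\int_{\Omega_v}\alpha_v=\N^4I_4E^{-d/2}$.
\end{lemma}

\begin{proof}
Let $\mu_v$ be the Gelfand--Leray measure on $|\lambda|^2=E$ in $\R^d$
or $\Z_p^d$. Its Fourier transform is
$\sigma_\infty u_\infty(\sqrt Ex)$ or $\sigma_pg(r)$ respectively. The
convolution $\mu_v*\mu_v$ has a density, whose value at almost every
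$\nu$ is the volume of $\{\lambda:|\lambda|^2=|\lambda+\nu|^2=E\}$. By
the theorems of Plancherel and Tonelli, $\|\widehat\mu_v\|_4^4$ is
therefore the volume of
$$\{|\lambda_1|^2=|\lambda_2|^2=|\lambda_3|^2
=|\lambda_1+\lambda_2+\lambda_3|^2=E\}.$$
The part with $A=0$ is null. Indeed, for almost all
$(\lambda_1,\lambda_2)$ we have $a_3\neq0$, and $a_1a_2=0$ cuts out two
hyperplane sections of the nondegenerate quadric on which $\lambda_3$
lies.

Where $A\neq0$ the Gram map is a submersion, and we integrate along its
fibres. The off-diagonal Gram entries occur in the last equation with
coefficient $2$. So the volume is $|2|_v^{-1}\int_{\Omega_v}\alpha_v$.
Now multiply over $v$, using $\prod_v|2|_v=1$ and
$\prod_v\sigma_v=\N$.
\end{proof}

\subsection{The local factors}
Put $\beta_p=\alpha_p/(1-p^{-2})^2$ if $d=4$, and
$\beta_p=\alpha_p/(1-p^{-4})$ if $d=5$. Call $p$ \emph{bad} for $a$ if
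$p=2$ or $p$ divides at least two of the $a_i$. Bad primes divide $A$,
since $a_1+a_2+a_3$ is even. Let $a_i'$ be $a_i$ with all bad primes
removed, and set
$$\kappa=\frac A{a_1'a_2'a_3'},\qquad
\rho=\gcd(a_1a_2,a_1a_3,a_2a_3)^{1/2},\qquad
\chi_i=\leg{-a_ja_k}{\cdot}.$$
We write $v_1\leq v_2\leq v_3$ for the $p$-adic valuations of the $a_i$
in increasing order. The $p$-part of $\rho$ is then
$p^{(v_1+v_2)/2}$. The next lemma is proved in
Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
Let $a\in\Omega_p$ and $p^j\,\|\,A$.

i) $\beta_p\ll(1+j)^2p^{(v_1+v_2)/2}$.

ii) If $j\geq1$, then $\beta_p$ is constant on the class of $a$ modulo
$16p^{2j}$.

iii) Suppose $p$ is not bad. If $d=4$ and $p^j\,\|\,a_i$, then
$\beta_p=\sum_{0\leq l\leq j}\chi_i(p)^l$. If $d=5$, then
$\beta_p=1+(\frac{-2A}p)p^{-1}$ for $j=0$, and $\beta_p=1+O(1/p)$ for
all $j$.

iv) If $d=4$, $a\in\Delta$ and $\beta_p\neq0$ for all bad $p$, then
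$\chi_1(a_1')\chi_2(a_2')\chi_3(a_3')=1$.
\end{lemma}

We define a set of primes $\mathcal P(a)$ and numbers $\psi_m(a)$ as
follows.
\begin{itemize}
\item If $d=4$, then $\mathcal P(a)$ is the set of bad primes. We put
$\psi_m=\chi_1(m_1)\chi_2(m_2)\chi_3(m_3)$ if $m=m_1m_2m_3$ with
$m_i\mid a_i'$, and $\psi_m=0$ if $m\nmid a_1'a_2'a_3'$.
\item If $d=5$, then $\mathcal P(a)$ is the set of primes dividing $A$.
We put $\psi_m=(\frac{-2A}m)m^{-1}$ for odd squarefree $m$, and
$\psi_m=0$ for other $m$.
\end{itemize}
In both cases $\psi_m$ is multiplicative in $m$ and depends only on
$a\bmod m$. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:expand}
\prod_p\beta_p=\omega\sum_{m\geq1}\psi_m,\qquad
\omega:=\prod_{p\in\mathcal P(a)}\beta_p\ll\rho\,\tau(A)^C .
\end{equation}
Finally put
$$w(a)=(A/E^3)^{(d-4)/2},\qquad
\mathcal M=\int_{\Omega_\infty}w\ \prod_p\int_{\Omega_p}\beta_p .$$
By \eqref{eq:Siegel}, Lemma~\ref{lem:Plancherel} and
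$\N\gg E^{d/2-1}$, Theorem~\ref{thm:four} for $d=4,5$ reduces to the
following statement.

\begin{proposition}\label{prop:main}
We have
$$\sum_{a\in\Delta}w\,\omega\sum_{m\geq1}\psi_m=
\begin{cases}2\mathcal M+O\big(E^2(\log E)^{-1/4}\big),&d=4,\\
\mathcal M+O(E^{2-\delta}),&d=5.\end{cases}$$
\end{proposition}

\section{The asymptotics of the fourth moment}

Fix $\theta=10^{-3}$ and $Y=E^{1/10}$, and let
$$L=\exp((\log E)^\theta)\quad(d=4),\qquad L=E^\theta\quad(d=5).$$
We call a quantity \emph{negligible} if it is $O(E^2L^{-c})$ for some
$c>0$.

\subsection{Excising exceptional triples}
Call $a\in\Delta$ \emph{ordinary} if $\rho\leq L$, if $\min a_i\geq E/L$,
and if no $a_i$ is divisible by a square larger than $L$. The product
of the bad primes is at most $2\rho^2$. So an ordinary triple has
$\kappa\leq(2L^3)^3\leq L^{10}$.

\begin{lemma}\label{lem:excise}
If $S\subset\Delta$ has negligible cardinality, then
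$\sum_{a\in S}\rho\,\tau(A)^C$ is negligible for each fixed $C$. This
applies to the set of triples that are not ordinary.
\end{lemma}

\begin{proof}
Let $h_0=\gcd(a_1,a_2,a_3)$, a divisor of $2E$, and let
$h_i=\gcd(a_j,a_k)/h_0$. Then $h_1,h_2,h_3$ are pairwise coprime and
$\rho^2=h_0^2h_1h_2h_3$. Suppose that $h_1$ is the least of the three,
so that $\rho\leq h_0(h_2h_3)^{3/4}$.

Given $h_0,h_2,h_3$, the number $a_1$ is a positive multiple of
$h_0h_2h_3$, and it determines $a_2$ modulo $h_0h_2h_3$. This leaves
$O(E^2/(h_0h_2h_3)^2)$ triples. With $\epsilon=\theta/2$ we obtain
$$\sum_{a\in\Delta}\rho^{1+\epsilon}\ll
E^2\sum_{h_0\mid2E}h_0^{-1+\epsilon}
\ll E^2\exp(C(\log E)^{\epsilon})=E^2L^{o(1)}.$$
Each fixed power of $\tau(A)$ has mean $(\log E)^{O(1)}$ on $\Delta$,
so H\"older's inequality gives the first claim. The three conditions
defining an ordinary triple fail for $O(E^2L^{-1+o(1)})$, $O(E^2/L)$
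and $O(E^2L^{-1/2})$ triples respectively.
\end{proof}

\subsection{The contribution of small $m$}

\begin{lemma}\label{lem:small}
The sum $\sum_{a\in\Delta}w\,\omega\sum_{m\leq Y}\psi_m$ equals
$\mathcal M$ up to a negligible error.
\end{lemma}

\begin{proof}
For $j\geq1$ let $\omega_{p^j}=\beta_p-1$ if $p\in\mathcal P(a)$ and
$p^j\,\|\,A$, and $\omega_{p^j}=0$ otherwise. Extend this
multiplicatively to $\omega_k$, so that $\omega=\sum_k\omega_k$. By
Lemma~\ref{lem:local}, $\omega_k$ depends only on $a\bmod16k^2$, and
$\omega_k\ll\min(k,\rho\tau(A)^C)$.

The terms $k>L^{20}$ contribute negligibly. By Lemma~\ref{lem:excise}
it suffices to check this for ordinary $a$. If $d=4$ these terms
vanish, as $\omega_k\neq0$ forces $k\mid\kappa$. If $d=5$ and
$\omega_k\neq0$, the primes of $k$ that are not bad have product at
least $k/(\kappa L^3)$. So Lemma~\ref{lem:local}(iii) gives
$\omega_k\ll E^\epsilon L^{14}/k$, and there are at most $\tau(A)$ such
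$k$.

Now let $k\leq L^{20}$, $m\leq Y$ and $q=16k^2m$. The function $w$ is
bounded and has convex superlevel sets. So its sum over a class modulo
$q$ is $q^{-2}\int w+O(E/q)$. Hence the remaining terms add up to
$$\int_{\Omega_\infty}w\ \sum_{k\leq L^{20}}\sum_{m\leq Y}
\int_\Omega\omega_k\psi_m+O(EL^{80}Y^2),$$
and the error is negligible.

The integral over $\Omega$ factors over the primes. We have
$\omega_{p^i}\psi_{p^j}=0$ for $i,j\geq1$, and
$\beta_p=1+\sum_{j\geq1}(\omega_{p^j}+\psi_{p^j})$ almost everywhere.
So the complete sum over $k,m$ is $\prod_p\int\beta_p$, once we have
absolute convergence. We prove this together with a bound for the tail.

The valuations $v_1\leq v_2\leq v_3$ occur with probability
$O(p^{-v_2-v_3})$, and $v_1=0$ unless $p\mid2E$. Therefore
Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:omega}
\int_{\Omega_p}|\omega_{p^j}|\ll j^Cp^{-\max(e_p,\,j/3)},\qquad
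e_p=\begin{cases}1,&p\mid2E,\\ 3/2,&p\nmid2E.\end{cases}
\end{equation}
Trivially $\int|\psi_{p^j}|\ll p^{-j}$. Moreover
$\int\psi_p\ll p^{-2}$ for $p\nmid2E$, because
\begin{equation}\label{eq:Jacobi}
\sum_{b\bmod p}\leg{b(b-n)}p=-1\qquad(p\nmid 2n).
\end{equation}
With $\epsilon=\theta/10$ it follows that
$$\sum_{k,m}(km)^\epsilon\Big|\int_\Omega\omega_k\psi_m\Big|\ll
\prod_{p\mid2E}(1+Cp^{-1+5\epsilon})=L^{o(1)}.$$
So the terms with $k>L^{20}$ or $m>Y$ add up to $O(L^{-c})$.
\end{proof}

\subsection{A bilinear estimate}
The next lemma rests on a familiar device, that of lengthening a
variable by H\"older's inequality and multiplicativity; compare
\cite[\S21]{FI1}.

\begin{lemma}\label{lem:bilinear}
Let $F_1,\dots,F_J$ be nonzero integers with $|F_j|\leq E^3$ and
$J\leq E^3$. Let $P$ be the number of pairs $(i,j)$ for which $F_iF_j$
is a square. If $E^{1/40}\leq D\leq E^{21}$ and
$\xi_j,\gamma_m\in[-1,1]$, then
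$$\sum_{j\leq J}\ \sum_{\substack{m\leq D\\ m\text{ odd}}}
\xi_j\gamma_m\leg{F_j}m\ll JD\,(P/J^2)^{1/1000}(\log E)^C .$$
\end{lemma}

\begin{proof}
Call the sum $S$, and let $k=500$, $X=D^k$. H\"older's inequality gives
$$S^k\leq J^{k-1}\sum_j\Big(\sum_m\gamma_m\leg{F_j}m\Big)^k
\leq J^{k-1}\sum_{\substack{n\leq X\\ n\text{ odd}}}\tau(n)^k
\Big|\sum_j\leg{F_j}n\Big| .$$
If $F_iF_j$ is not a square, then $(\frac{F_iF_j}n)$, for odd $n$, is a
nonprincipal character to a modulus at most $4E^6$. By the
Cauchy--Schwarz inequality,
$$S^k\ll J^{k-1}X^{1/2}(\log E)^C(PX+J^2E^6)^{1/2}.$$
Since $P\geq J$ and $X\geq E^{12}$, the term $PX$ dominates.
\end{proof}

To estimate $P$ we note that, for fixed $n\leq2E$ and squarefree
$s\geq1$,
\begin{equation}\label{eq:squares}
\#\{0<b<n:\ b(n-b)=sy^2\text{ for some }y\in\Z\}\ll E^\epsilon .
\end{equation}
Indeed $(2b-n)^2+s(2y)^2=n^2$, and this equation has at most
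$6\tau(n^2)$ solutions \cite[\S7]{ORW}.

\subsection{Proof of Proposition~\ref{prop:main} for $d=5$}
By Lemma~\ref{lem:small} we need only show that the terms $m>Y$ are
negligible. The character $(\frac{-8A}\cdot)$ is nonprincipal, so
$\sum_{m\leq X}m\psi_m\ll E^3\sqrt X$. Hence
$\sum_{m>E^{20}}\psi_m\ll E^{-7}$, and
$\sum_{m>Y}\psi_m\ll\log E$ for every $a$.

Apply Lemma~\ref{lem:bilinear} to the integers $-2A$, $a\in\Delta$.
Here $J\asymp E^2$. Fixing one triple and one coordinate of the other,
we get $P\ll E^{3+\epsilon}$ from \eqref{eq:squares}. A dyadic
decomposition of $Y<m\leq E^{20}$ then gives
$$\sum_{a\in\Delta}\Big|\sum_{m>Y}\psi_m\Big|\ll E^{2-1/1001}.$$
Thus the inner sum is at most $E^{-1/3000}$ in absolute value, outside
a set of negligible cardinality. That set is handled by
Lemma~\ref{lem:excise}. For the other triples we use
$\sum_{a\in\Delta}\omega\ll E^{2+\epsilon}$, which follows from the
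proof of the same lemma. \qed

\section{The fourth moment in dimension four}\label{sec:dim4}

Now $d=4$, so that $w=1$. Put $W=(\log L)^2$ and $\eta=10^{-4}$.

\subsection{Complementary divisors}
Let $a$ be ordinary with $\omega\neq0$. For $m=m_1m_2m_3$ with
$m_i\mid a_i'$, put $x_i=\log(m_i/\sqrt{a_i'})$. Replacing each $m_i$
by $a_i'/m_i$ changes $x$ to $-x$. By Lemma~\ref{lem:local}(iv) it
preserves $\psi_m$. The function
$$\varphi(x)=x_{\max}+x_{\min}+\eta\,x_{\rm mid},$$
where $x_{\rm mid}$ is the median of the $x_i$, is odd. So the terms
with $\max|x_i|>W$ may be weighted by $1-\sgn\varphi(x)$ without
changing their sum. If $m\leq Y$, then all $x_i<-W$ and the weight is
$2$. Therefore
\begin{equation}\label{eq:split}
\sum_m\psi_m=2\sum_{m\leq Y}\psi_m+\sum_mV\psi_m
+\sum_{\max|x_i|\leq W}\psi_m .
\end{equation}
Here $V=1-\sgn\varphi(x)$ if $m>Y$ and $\max|x_i|>W$, and $V=0$
otherwise.

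We multiply \eqref{eq:split} by $\omega$ and sum over ordinary $a$. By
Lemmas~\ref{lem:excise} and~\ref{lem:small}, the first term gives
$2\mathcal M$ with a negligible error. So Proposition~\ref{prop:main}
follows from the next two lemmas.

\begin{lemma}\label{lem:inter}
The sum $\sum_{a\text{ ordinary}}\omega\sum_mV\psi_m$ is negligible.
\end{lemma}

\begin{lemma}\label{lem:central}
We have
$$\sum_{a\text{ ordinary}}\omega\,\Big|\sum_{\max|x_i|\leq W}\psi_m\Big|
\ll E^2(\log E)^{-1/4}.$$
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:inter}}

\subsubsection{Freezing the bad primes}
The product $\prod\chi_i(m_i)$ vanishes if some odd $m_i\mid a_i$ has a
bad prime factor. So we may let the $m_i$ run over all odd, pairwise
coprime divisors of the $a_i$.

For a set $S'$ of bad primes let
$$U(a,S')=\prod_{p\in S'}\beta_p\sum_{m_1,m_2,m_3}V\prod_i\chi_i(m_i),$$
where now, in defining $x_i$, we remove from $a_i$ only the primes of
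$S'$. By inclusion--exclusion, the summand in the lemma is
$$U(a,\mathcal P(a))=\sum_{S'\subset S\subset\mathcal P(a)}
(-1)^{|S\setminus S'|}U(a,S').$$
We impose the condition that the $S$-part $k$ of $A$ is at most
$L^{10}$, which is automatic for ordinary $a$. We then extend the sum
to all $a\in\Delta$ with $\min a_i\geq E/L$. The error is negligible by
Lemma~\ref{lem:excise}.

Fix $k$, and hence $S$, and fix $S'\subset S$. Put $Q=16k^2$. The class
of $a$ modulo $Q$ determines whether $S\subset\mathcal P(a)$ with
$S$-part of $A$ equal to $k$. If so, it also determines
$\prod_{p\in S'}\beta_p\ll k$ and the factors removed from the $a_i$.

We further split according to the order of the $x_i$, breaking ties by
index, and into dyadic ranges $D_i\leq m_i<2D_i$. By symmetry we may
take $x_1\geq x_2\geq x_3$. This produces $L^{O(1)}$ sums, with
coefficients $L^{O(1)}$, of the form
$$\Sigma=\sum_{m_1,m_2,m_3}\ \sum_aV\,
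\leg{F(a_2)}{m_1}\leg{F(a_1)}{m_2m_3},\qquad F(b)=b(b-2E).$$
Here $a$ lies in a fixed class modulo $Q$, and is subject to
$m_i\mid a_i$, $a_i\geq E/L$ and the ordering of the $x_i$. We used
$-a_2a_3\equiv F(a_2)\bmod m_1$ and the analogous congruences modulo
$m_2$ and $m_3$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Sigma\ll E^2L^{O(1)}e^{-cW}.
\end{equation}

\subsubsection{The sizes of the variables}
Consider a term with $V\neq0$, so that $x_1+x_3\leq-\eta x_2$. Put
$t=\max|x_i|>W$ and $h=-x_2-x_3$. We claim that
$$h\geq\eta t/2,\qquad x_1+x_3\leq\eta h .$$
If $x_2\geq0$, then $x_1+x_3\leq0$ and $t=-x_3$. Also
$x_2\leq x_1\leq t-\eta x_2$, whence $h\geq\eta t/(1+\eta)$. If
$x_2<0$, then $h=|x_2|+|x_3|$ and $x_1+x_3\leq\eta|x_2|$, whence
$t\leq h$. This proves the claim.

Let $H=E/(D_2D_3)$ and $J=\lfloor\sqrt H\rfloor$. We have
$x_i=\log(D_i/\sqrt E)+O(\log L)$, so $H=e^hL^{O(1)}$. If $\Sigma$ has
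a nonzero term, it follows that
\begin{equation}\label{eq:sizes}
H\geq e^{cW},\quad D_1D_3\leq EH^\eta L^{O(1)},\quad
D_1\geq E^{1/40},\quad D_3J\geq E^{\eta/9}.
\end{equation}
The third inequality holds because $m>Y$ and $x_1$ is the largest. The
fourth holds because $\max(1,\sqrt Ee^{-t})\,e^{\eta t/4}\geq E^{\eta/8}$.

\subsubsection{Summing over blocks}
For given $m_2,m_3$, sort the multiples of $m_2$ in $(0,2E)$ into
classes modulo $Qm_2m_3$. Cut each class into \emph{blocks} of $J$
consecutive terms, with fewer than $J$ terms left over. There are
$O(ED_3/J)$ triples $(m_2,m_3,\mathcal B)$ with $\mathcal B$ a block.

Fix $m_1,m_2,m_3$ and $a_1$. The congruences confine $a_2$ to at most
$Q$ of these classes. The weight $V$ and the remaining conditions are
constant on each of $O(1)$ intervals of $a_2$. This is because an
equation $c_2\log a_2+c_3\log(2E-a_1-a_2)=c_0$ with
$(c_2,c_3)\neq(0,0)$ has at most two solutions. So, apart from $O(QJ)$
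terms, $a_2$ runs over whole blocks on which $V$ is constant. There are
$O(E)$ pairs $(m_1,a_1)$, so the omitted terms contribute
$O(D_2D_3EQJ)=O(E^2QH^{-1/2})$.

Conversely, $m_1,m_2,m_3$ and a block determine $a_1$ modulo $m_1m_3$.
Hence
$$\Sigma\ll\frac{E^2Q}{\sqrt H}+\Big(1+\frac E{D_1D_3}\Big)
\sum_{m_2,m_3,\mathcal B}\ \sum_{m_1}
\Big|\sum_{b\in\mathcal B}\leg{F(b)}{m_1}\Big| .$$

Let $P_{\mathcal B}$ be the number of pairs $b,b'\in\mathcal B$ with
$F(b)F(b')$ a square. Over all $(m_2,m_3,\mathcal B)$ there are
$O(E^{1+\epsilon})$ such pairs with $b\neq b'$. Indeed, by
\eqref{eq:squares} each $b$ allows $O(E^\epsilon)$ values of $b'$, and
then $m_2m_3\mid b-b'$. Using \eqref{eq:sizes} we get
$$\sum_{m_2,m_3,\mathcal B}\frac{P_{\mathcal B}}{J^2}\ll
\frac{ED_3}J\Big(\frac1J+\frac{E^\epsilon}{D_3J}\Big)
\ll\frac{ED_3}J\,J^{-1/2}.$$
We apply Lemma~\ref{lem:bilinear} to each block, and H\"older's
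inequality to the sum over blocks. This gives
\begin{align*}
\Sigma&\ll E^2QH^{-1/2}+(E^2+ED_1D_3)J^{-1/2000}(\log E)^C\\
&\ll E^2L^{O(1)}H^{\eta-1/4000}.
\end{align*}
As $\eta<1/4000$ and $H\geq e^{cW}$, this proves \eqref{eq:goal}. \qed

\subsection{Proof of Lemma~\ref{lem:central}}

\subsubsection{Separating the small primes}
Let
$$z=\exp((\log E)^{1-2\theta}),\qquad Z=\exp((\log E)^{1-\theta}).$$
Call an integer \emph{smooth} if all its prime factors are at most $z$,
and \emph{rough} if none is. By Rankin's trick,
$$\sum_{s>Z\text{ smooth}}\frac1s\leq Z^{-1/\log z}
\prod_{p\leq z}\big(1-p^{-1+1/\log z}\big)^{-1}\ll\frac{(\log E)^C}L .$$
So by Lemma~\ref{lem:excise} we may assume that the smooth part of each
$a_i$ is at most $Z$. All bad primes are at most $L^{10}<z$.

Write $a_i'=s_in_i$ with $s_i$ smooth and $n_i$ rough, and put
$$G_i(y)=\sum_{l\mid s_i}\chi_i(l)\,
\mathbf 1_{[-W,W]}\big(y+\log(l/\sqrt{s_i})\big).$$
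This step function is supported in $|y|\leq\log Z$. Its size and its
number of jumps are $E^{o(1)}$. Factoring each divisor of $a_i'$ into
its smooth and rough parts, we get
\begin{equation}\label{eq:G}
\Big|\sum_{\max|x_i|\leq W}\psi_m\Big|\leq
\prod_{i=1}^3\sum_{m_i\mid n_i}
\big|G_i\big(\log(m_i/\sqrt{n_i})\big)\big| .
\end{equation}
The $m_i$ that contribute on the right are rough, pairwise coprime, and
within a factor $Z^2$ of $\sqrt E$. Call such a triple
$\mathbf m=(m_1,m_2,m_3)$ \emph{admissible}.

\subsubsection{Sieving the large primes}
A \emph{cell} is a subset of $\Omega$ obtained by fixing the smooth
part $s$ of $A$ and the class of $a$ modulo $16s^2$. We keep the cells
on which the smooth part of each $a_i$ is at most $Z$. They are
disjoint, and there are $E^{o(1)}$ of them. On $\Omega$ we define
$\omega$, $s_i$ and $G_i$ using only the primes $p\leq z$. These are
constant on each cell, and $\omega\leq E^{o(1)}$ there.

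For admissible $\mathbf m$, the lattice
$\{y\in\Z^3:\sum y_i=0,\ m_i\mid y_i\}$ has index $m_1m_2m_3$ in
$\{y\in\Z^3:\sum y_i=0\}$. Let $\ell(\mathbf m)$ be the length of its
shortest nonzero vector. Let $\Pi\subset\Omega_\infty$ be convex. For a
coset of any finite index sublattice, the number of points in $\Pi$ is
the area divided by the covolume, up to $O(1+E/\ell(\mathbf m))$.

Given a cell $\mathcal C$, we sift its residue class by the condition
$p\nmid A$ for $p\leq z$, $p\nmid s$. These primes are odd, and each
removes a proportion at most $(3p-2)/p^2\leq7/9$. The upper bound
sieve of Selberg \cite[Theorem 4.1]{HR} yields
$$\#\{a\in\Delta\cap\mathcal C\cap\Pi:m_i\mid a_i\}\ll
\frac{\operatorname{area}(\Pi)\meas(\mathcal C)}{m_1m_2m_3}
+z^{C}\Big(1+\frac E{\ell(\mathbf m)}\Big).$$

We always have $\ell(\mathbf m)\geq E^{1/2-o(1)}$. Moreover
$\ell(\mathbf m)\geq E^{5/8-o(1)}$ unless $\sum m_it_i=0$ for some
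$t\in\Z^3$ with $0<|t|\leq E^{1/8}$. This happens for at most
$E^{11/8+o(1)}$ triples $\mathbf m$. Hence
$$\sum_{\mathbf m}\big(1+E/\ell(\mathbf m)\big)\leq E^{15/8+o(1)}.$$

For fixed $\mathcal C$ and $\mathbf m$, each $n_i$ is a fixed multiple
of $a_i$. So $\prod_i|G_i(\log(m_i/\sqrt{n_i}))|$ is constant on each of
$E^{o(1)}$ convex pieces of $\Omega_\infty$, and we apply the sieve
bound to each piece.

It remains to sum the main terms over $\mathbf m$. An interval $I$
contains $O(|I|/\log z+z^2)$ rough integers. So, uniformly in $y_0$,
$$\sum_{\substack{m\text{ rough}\\ \sqrt E/Z^2\leq m\leq\sqrt EZ^2}}
\frac{|G_i(\log m-y_0)|}m\ll\frac{\|G_i\|_1}{\log z}+E^{-1/3}.$$
Altogether, by \eqref{eq:G}, the sum in the lemma is, up to a
negligible error,
\begin{equation}\label{eq:model}
\ll\frac{E^2}{(\log z)^3}\int_{\bigcup\mathcal C}
\omega\prod_{i=1}^3\|G_i\|_1 .
\end{equation}

\subsubsection{Averaging over the signs}
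In the probability space $\Omega$, condition on the valuations of the
$a_i$ at all $p\leq z$, and on the components of $a$ at the bad primes
$p\leq z$. This fixes $\omega$ and the $s_i$. The signs $\chi_i(p)$,
for $p\mid s_i$ and $i=1,2,3$, are then independent.

Each sign takes a given value with probability at most $\gamma_p/2$.
Here $\gamma_p=2$ for $p\mid E$, and by \eqref{eq:Jacobi} we may take
$\gamma_p=(p-1)/(p-2)$ for $p\nmid E$. So at the cost of a factor
$\prod_{p\mid s_1s_2s_3}\gamma_p$ we may replace the signs by
independent uniform ones.

For uniform signs the three functions $G_i$ are independent. By
orthogonality,
$$\E\|G_i\|_2^2\leq2W\,\#\{l,l'\mid s_i:\ ll'\text{ is a square}\}
\leq2W\prod_{p^j\|s_i}B_j^2,$$
where $B_1=\sqrt2$ and $B_j=j+1$ for $j\geq2$. Also
$\|G_i\|_1^2\leq2\log Z\,\|G_i\|_2^2$. Thus the conditional mean of
$\prod_i\|G_i\|_1$ is
$$\ll(W\log Z)^{3/2}\prod_{p^j\|s_1s_2s_3}\gamma_pB_j .$$

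We multiply by $\omega$ and integrate over all of $\Omega$. The
integral factors over $p\leq z$. By \eqref{eq:omega} the factor at $p$
is $1+O(1/p)$ if $p\mid2E$, and otherwise it is
$$1+\frac{3(\sqrt2-1)}p+O(p^{-3/2}).$$
So \eqref{eq:model} is
$$\ll E^2(\log z)^{3\sqrt2-6}(W\log Z)^{3/2}(\log\log E)^C
\ll E^2(\log E)^{3\sqrt2-\frac92+6\theta}.$$
The last exponent is less than $-0.251$. \qed

This completes the proof of Proposition~\ref{prop:main}, and hence of
Theorems~\ref{thm:four} and~\ref{thm:var}.

\appendix
\section{The local densities}\label{app:local}

Here we prove Lemma~\ref{lem:local}. Related bounds appear in
\cite[\S4]{BD1}.

For a nondegenerate integral $\Z_p$-lattice $\Gamma$ of rank at least
two and $0\neq t\in\Z_p$, let $\sigma(t,\Gamma)$ be the density of
$|x|^2=t$ with respect to the Haar probability measure on $\Gamma$.

\begin{lemma}\label{lem:density}
If $p^{e_1},p^{e_2}$ are the two smallest elementary divisors of the
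Gram matrix of $\Gamma$, then
$\sigma(t,\Gamma)\ll(1+v_p(t))\,p^{(e_1+e_2)/2}$.
\end{lemma}

\begin{proof}
We have
$$\sigma(t,\Gamma)=\sum_{k\geq0}\ \sum_{h\in(\Z/p^k)^\times}
e(-ht/p^k)\int_\Gamma e(h|x|^2/p^k)\,dx .$$
The squared modulus of the integral is at most the measure of the set
of $y$ with $2\langle y,\Gamma\rangle\subset p^k\Z_p$. This is
$O(p^{e_1+e_2-2k})$, so each $k$ contributes $O(p^{(e_1+e_2)/2})$. The
integral is unchanged when $h$ is multiplied by the square of a unit,
in particular by any unit congruent to $1$ modulo $p^3$. So the terms
with $k>v_p(t)+3$ vanish.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Order the indices so that $a_i$ has valuation $v_i$, and put
$t_i=2a_i$. Let $\alpha'$ be the density of representations of
$\operatorname{diag}(t_1,t_2,t_3)$. The substitution of determinant $2$
from \S\ref{sec:formula} shows that $\alpha_p=\alpha'$ for odd $p$, and
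that $\alpha_2\ll\alpha'$. Choosing three orthogonal vectors in turn,
we find
\begin{equation}\label{eq:fibre}
\alpha'=\int_{|x|^2=t_1}\ \int_{y\in x^\perp,\ |y|^2=t_2}
\frac{\sigma(t_3,\{x,y\}^\perp)}{\|x\|\,\|x\wedge y\|}.
\end{equation}
Here $\|\cdot\|$ is the $p$-adic maximum norm. The two measures have
total mass $\sigma(t_1,\Z_p^d)$ and $\sigma(t_2,x^\perp)$.

i) In a unimodular lattice, a primitive nondegenerate sublattice and
its orthogonal complement have isomorphic discriminant groups. So the
discriminant group of $\{x,y\}^\perp$ has order
$\|x\wedge y\|^2/|t_1t_2|_p$. By Lemma~\ref{lem:density} the integrand
in \eqref{eq:fibre} is $\ll(1+j)p^{(v_1+v_2)/2}/\|x\|$. The lattice
$x^\perp$ has rank at least three and a cyclic discriminant group, so
$\sigma(t_2,x^\perp)\ll1+j$. Finally, the solutions $x$ with
$\|x\|=p^{-k}$ have mass $O(p^{k(2-d)})$, so that $\int\|x\|^{-1}\ll1$.

ii) If $\tilde a\equiv a\bmod16p^{2j}$, then $T_a^{-1}T_{\tilde a}$ is
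congruent to the identity modulo $8p\Z_p$. Its square root $U$, given
by the binomial series, lies in $GL_3(\Z_p)$ and satisfies
$U^tT_aU=T_{\tilde a}$. So the two densities agree.

iii) Now $p$ is odd and $t_1,t_2$ are units. So all lattices in
\eqref{eq:fibre} are unimodular, and $\alpha_p$ is a product of three
classical densities. For $d=4$, with $\chi=(\frac{-t_1t_2}p)$, they are
$$1-p^{-2},\qquad1+\frac\chi p,\qquad
\Big(1-\frac\chi p\Big)\sum_{l=0}^j\chi^l .$$
For $d=5$ the first two are $1+(\frac{t_1}p)p^{-2}$ and
$1-(\frac{t_1}p)p^{-2}$. The third is $1+(\frac{-t_1t_2t_3}p)p^{-1}$ if
$j=0$, and $1+O(1/p)$ in general.

iv) Let $v$ be a bad prime or $\infty$. Then
$\operatorname{diag}(t_1,t_2,t_3)$ is represented over $\Q_v$ by the
sum of four squares. Comparing determinants, that form is equivalent to
$\operatorname{diag}(t_1,t_2,t_3,t_1t_2t_3)$. The latter is similar to
the norm form of the quaternion algebra $(-a_1a_2,-a_1a_3)$. Hence the
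Hilbert symbols $(-a_1a_2,-a_1a_3)_v$ and $(-1,-1)_v$ agree.

At any other prime $p$ the second symbol is $1$. The first is
$\chi_i(p)^j$ if $p^j\,\|\,a_i'$ with $j\geq1$, and it is $1$ if
$p\nmid A$. Hilbert reciprocity now gives
$\prod_i\chi_i(a_i')=1$.
\end{proof}

\end{document}
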